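\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The permutation-inverse bent-function conjecture]
{A determinant proof of the permutation-inverse bent-function conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q=2^e$ with $e$ even, let $d=(q^2+q+1)/3$, and let
$\sigma(X)=X+X^d+X^{dq}$. Li, Li, Helleseth and Qu conjectured that, for
$\alpha\in\F_q^*$, the function $\Tr(\alpha\,\sigma^{-1}(x)^3)$ on $\F_{q^2}$
is bent exactly when $\alpha$ is not a cube. Cheng proved this using
Stickelberger's theorem and a computer-assisted carry analysis. We give a
short, self-contained proof by linear algebra. Each Walsh coefficient is the
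average of the character sums of three Hermitian forms over $\F_4$, and when
the three determinants are added, all but two terms cancel. The argument also
gives the complete Walsh distribution for every $\alpha\in\F_q^*$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $q=2^e$ with $e\ge2$ even, $K=\F_{q^2}$, $\bar x=x^q$, and
$\Tr\colon K\to\F_2$ is the absolute trace. Put $d=(q^2+q+1)/3$. Ding, Qu,
Wang, Yuan and Yuan \cite{Ding} showed that $\sigma(X)=X+X^d+X^{dq}$ permutes
$K$. For $\alpha\in\F_q^*$ and $\beta\in K$ let
\[
f_\alpha(x)=\Tr\bigl(\alpha\,\sigma^{-1}(x)^3\bigr),\qquad
W(\beta)=\sum_{x\in K}(-1)^{f_\alpha(x)+\Tr(\beta x)}.
\]
The function $f_\alpha$ is \emph{bent} if $|W(\beta)|=q$ for all $\beta\in K$.

\begin{theorem}\label{main}
The function $f_\alpha$ is bent if and only if $\alpha$ is not a cube in
$\F_q$. More precisely:
\begin{enumerate}
\item[(a)] If $\alpha$ is not a cube, then $W=q$ on $\F_q$. On
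$K\setminus\F_q$, each of the values $q$ and $-q$ occurs $q(q-1)/2$ times.
\item[(b)] If $\alpha$ is a cube, then on $\F_q$ the value $2q$ occurs $3q/4$
times and the value $-2q$ occurs $q/4$ times.
\item[(c)] If $\alpha$ is a cube, then on $K\setminus\F_q$ each of the values
$2q$ and $-2q$ occurs $q(q-4)/8$ times, and $0$ occurs $3q^2/4$ times.
\end{enumerate}
\end{theorem}

\subsection*{Previous work}
The bentness criterion was conjectured by Li, Li, Helleseth and Qu \cite{Li}.
Cheng \cite{ChengA} proved it, together with (a) and (b). The heart of that
proof is the determination of $W(\beta)$ modulo $2q$. It uses Stickelberger's
congruence, a binary carry graph, a cancellation argument on a twenty-state
component of that graph, and four computer certificates.

In a sequel, Cheng \cite{ChengB} proved (c). He identified $W$, up to
reindexing, with the Walsh transform of the Kasami function
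$\Tr(\alpha x^{4^k-2^k+1})$ with $k=e+1$. He then combined the results of
\cite{ChengA} with the almost perfect nonlinear (APN) property of Kasami powers.

This identification offers a second route to the conjecture, but one that
transfers the difficulty to the spectral theory of Kasami functions in even
dimension. Dillon and Dobbertin \cite[Theorem~11]{DD} determined those spectra
when the dimension is prime to $3$. Yoshiara \cite{Yoshiara} proved
plateauedness in all even dimensions, and Langevin and Leander \cite{LL}
treated Kasami bent functions by Stickelberger's theorem.

\subsection*{What is new}
Theorem~\ref{main} is known; our contribution is the proof. The key step is
the determinant identity of Lemma~\ref{det}, which is proved by expanding a
matrix with four cyclic diagonals. It replaces the whole Stickelberger and
carry analysis. The conjecture is proved in Section~2, uniformly in $\beta$
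and $e$, and Section~3 adds the exact values. We use no Gauss sums, no computer
calculation, no property of Kasami functions, and no result of the papers cited
above.

Two ideas are borrowed. Splitting a Walsh sum into three quadratic sums, one
for each class modulo cubes, follows Dillon and Dobbertin \cite{DD}. Deducing
bentness from a congruence modulo $2q$ and Parseval's identity is a standard
step, also used in \cite{ChengA}.

\section{Proof of the conjecture}

Since $e$ is even, $\F_4=\{0,1,\omega,\omega^2\}$ is contained in $\F_q$. The
field $K$ has dimension $e$ over $\F_4$. Put
\[
m=\frac{q^2-1}{3}=1+4+\dots+4^{e-1},\qquad \Gamma=\{1,g,g^2\},
\]
where $g$ generates $\F_q^*$. As $3\nmid q+1$, an element $a\in\F_q^*$ is a
cube in $\F_q$ if and only if $a^m=1$. Hence $\gamma\mapsto\gamma^m$ is a
bijection $\Gamma\to\F_4^*$, and $\Gamma$ represents the three classes of
$K^*$ modulo cubes.

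Fix $\alpha\in\F_q^*$ and $\beta\in K$, and put
$b=\omega^2\beta+\omega\bar\beta$. For $\gamma\in\Gamma$ define
\[
Q_\gamma(x)=\Tr\bigl(\alpha\gamma^3x\bar x^8+b\gamma\,x\bar x^2\bigr)
\qquad(x\in K).
\]

\begin{lemma}\label{split}
$\displaystyle 3W(\beta)=\sum_{\gamma\in\Gamma}\sum_{x\in K}(-1)^{Q_\gamma(x)}$.
\end{lemma}

\begin{proof}
For $x\in K$ put $v=\omega x+\omega^2\bar x$. Then $x=\omega v+\omega^2\bar v$,
so $x\mapsto v$ permutes $K$, and $x\bar x=v^2+v\bar v+\bar v^2$. We have
$v^{3d}=v^2\bar v$. Also $\gamma^d=\gamma$ for every $\gamma\in\F_q^*$,
because $d=1+(q-1)\frac{q+2}{3}$. Therefore
\begin{equation}\label{sigma}
\sigma(\gamma v^3)=\gamma(v^3+v^2\bar v+v\bar v^2)=\gamma\,v\,x\bar x
\qquad(\gamma\in\F_q^*).
\end{equation}
(Taking $\gamma=1/(x\bar x)$ for $v\neq0$ shows that $\sigma$ is onto, which
reproves that it is a permutation.) Next,
\[
v^9=(\omega^2x^8+\omega\bar x^8)(\omega x+\omega^2\bar x)
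=x^9+\bar x^9+\omega x^8\bar x+\omega^2x\bar x^8 .
\]
Since $\Tr(z)=\Tr(\bar z)$ and $\omega+\omega^2=1$, for $a\in\F_q$ we get
\begin{equation}\label{traces}
\Tr(av^9)=\Tr(a\,x\bar x^8),\qquad
\Tr(a\beta\,v\,x\bar x)=\Tr(ab\,x\bar x^2).
\end{equation}
By \eqref{sigma} and \eqref{traces}, the element $u=\gamma v^3$ satisfies
$\Tr(\alpha u^3+\beta\sigma(u))=Q_\gamma(x)$. As $(\gamma,x)$ runs over
$\Gamma\times K$, this element takes every value in $K$, including $0$, exactly
three times. The lemma follows, since
$W(\beta)=\sum_{u\in K}(-1)^{\Tr(\alpha u^3+\beta\sigma(u))}$.
\end{proof}

To $Q_\gamma$ we attach the $\F_4$-linear polynomial
\[
L_\gamma(X)=\alpha\gamma^3X+b^4\gamma^4X^4+\bar b^8\gamma^8X^{16}
+\alpha^8\gamma^{24}X^{64}=\sum_{j=0}^3c_j(\gamma)X^{4^j}.
\]
Let $k_\gamma$ be the $\F_4$-dimension of its kernel on $K$. Let $M_\gamma$ be
its Dickson matrix, that is, the $e\times e$ matrix whose row $i$ is
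\begin{equation}\label{rows}
\sum_{j=0}^3c_j(\gamma)^{4^i}\,\varepsilon_{(i+j)\bmod e}\qquad(0\le i<e),
\end{equation}
where $\varepsilon_0,\dots,\varepsilon_{e-1}$ are the unit row vectors. For
$x\in K$, this matrix sends the column $(x^{4^i})_i$ to the column
$(L_\gamma(x)^{4^i})_i$.

\begin{lemma}\label{herm}
We have $\sum_{x\in K}(-1)^{Q_\gamma(x)}=q(-2)^{k_\gamma}$. Moreover,
$\det M_\gamma=1$ if $k_\gamma=0$, and $\det M_\gamma=0$ otherwise.
\end{lemma}

\begin{proof}
Let $\tr(z)=\sum_{i=0}^{e-1}z^{4^i}$ be the trace from $K$ to $\F_4$, and put
\[
h(x,y)=\tr\bigl(\alpha\gamma^3x\bar y^8+b\gamma\,x\bar y^2\bigr),\qquad
H(x,y)=h(x,y)+h(y,x)^2 .
\]
Then $H$ is a Hermitian form over $\F_4$: it is linear in $x$, and
$H(y,x)=H(x,y)^2$. Also $H(x,x)=Q_\gamma(x)$. The identities
$\tr(z)=\tr(z^4)$ and $\tr(z)^2=\tr(\bar z^8)$ give
\begin{equation}\label{HL}
H(x,y)=\tr\bigl(L_\gamma(x)\,\bar y^8\bigr),
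\end{equation}
so the radical of $H$ has dimension $k_\gamma$.

Like every Hermitian form, $H$ has an orthogonal basis $\xi_1,\dots,\xi_e$.
(If $H\ne0$, choose $x,y$ with $H(x,y)=\omega$. Then $H(z,z)=1$ for some
$z\in\{x,y,x+y\}$; split off $z$ and use induction.) Its Gram matrix $G$ is
diagonal, with $e-k_\gamma$ entries $1$ and $k_\gamma$ entries $0$ on the
diagonal. In these coordinates $Q_\gamma$ is a sum of $e-k_\gamma$ cubes.
Since $\sum_{t\in\F_4}(-1)^{t^3}=-2$ and $e$ is even,
\[
\sum_{x\in K}(-1)^{Q_\gamma(x)}=(-2)^{e-k_\gamma}4^{k_\gamma}=q(-2)^{k_\gamma}.
\]

It remains to show that $\det M_\gamma=\det G$. Let $A=(\xi_s^{4^i})_{i,s}$.
This matrix is invertible, because a relation among its rows would give a
nonzero polynomial of degree less than $4^e$ vanishing on $K$. Raising its
entries to the fourth power permutes its rows, so $\det A\in\F_4^*$. By
\eqref{HL} we have $G=(M_\gamma A)^{\mathsf T}A'$, where $A'$ is obtained by
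raising each entry of $A$ to the power $8q$. As $3\mid 1+8q$,
\[
\det G=\det M_\gamma\cdot(\det A)^{1+8q}=\det M_\gamma. \qedhere
\]
\end{proof}

\begin{lemma}\label{det}
$\displaystyle\sum_{\gamma\in\Gamma}\det M_\gamma=\alpha^m+\alpha^{2m}$.
\end{lemma}

\begin{proof}
Write $c_j=c_j(1)$. Given $\gamma\in\Gamma$, put $\zeta=\gamma^m\in\F_4^*$ and
choose $\rho$ in an algebraic closure of $K$ with $\rho^3=\gamma$. Then
\begin{equation}\label{twist}
\rho^{4^e}=\zeta\rho,\qquad L_\gamma(X)=\rho^8L_1(\rho X).
\end{equation}
The second identity says that $c_j(\gamma)=c_j\rho^{8+4^j}$, and it holds
because $8+4^j=9,12,24,72$ for $j=0,1,2,3$.

Expand the determinant multilinearly in the rows \eqref{rows}. There are no
signs in characteristic $2$, so
\[
\det M_\gamma=\sum_J\ \prod_{i=0}^{e-1}
c_{j_i}^{4^i}\,\rho^{8\cdot4^i}\rho^{4^{i+j_i}},
\]
where $J=(j_0,\dots,j_{e-1})$ runs over those sequences in $\{0,1,2,3\}^e$ for
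which $\pi(i)=(i+j_i)\bmod e$ is a permutation of $\{0,\dots,e-1\}$.

For such a sequence write $i+j_i=\pi(i)+e\,n_i$. Summing over $i$ gives
\[
n(J):=\sum_in_i=\frac1e\sum_ij_i\in\{0,1,2,3\}.
\]
By \eqref{twist} we have $\rho^{4^{i+j_i}}=\zeta^{n_i}\rho^{4^{\pi(i)}}$. So the
powers of $\rho$ in the term indexed by $J$ multiply to
$\rho^{8m}\rho^m\zeta^{n(J)}$. Since $\rho^{9m}=\zeta^3=1$, we obtain
\[
\det M_\gamma=\sum_J\zeta^{n(J)}\prod_{i=0}^{e-1}c_{j_i}^{4^i}.
\]
Now sum over $\gamma\in\Gamma$, that is, over $\zeta\in\F_4^*$. The terms with
$n(J)=1$ or $2$ cancel. Since $n(J)$ is the average of the $j_i$, the only
other sequences are $(0,\dots,0)$ and $(3,\dots,3)$. They contribute
$c_0^m=\alpha^m$ and $c_3^m=\alpha^{8m}=\alpha^{2m}$.
\end{proof}

\begin{proof}[Proof of the bentness criterion]
Lemmas \ref{split} and \ref{herm} give
\begin{equation}\label{formula}
3W(\beta)=q\sum_{\gamma\in\Gamma}(-2)^{k_\gamma}.
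\end{equation}
As $3$ is prime to $q$, the quotient $W(\beta)/q$ is an integer, and it has
the same parity as the number of $\gamma$ with $k_\gamma=0$. By Lemmas
\ref{herm} and \ref{det}, this parity is $\alpha^m+\alpha^{2m}$, which is $0$
if $\alpha^m=1$ and $1$ if $\alpha^m\in\{\omega,\omega^2\}$. Thus, for every
$\beta\in K$,
\begin{equation}\label{parity}
W(\beta)/q\ \text{ is even if $\alpha$ is a cube, and odd otherwise.}
\end{equation}
If $\alpha$ is a cube, $f_\alpha$ is therefore not bent. If $\alpha$ is not a
cube, then $W(\beta)^2\ge q^2$ for all $q^2$ values of $\beta$. Parseval's
identity $\sum_\beta W(\beta)^2=q^4$ forces equality everywhere, so $f_\alpha$
is bent.
\end{proof}

\section{The exact values}

We now prove parts (a), (b) and (c) of Theorem~\ref{main}.

\subsection*{Values on $\F_q$}
Let $\beta\in\F_q$. Since $u^d+u^{dq}\in\F_q$ and $\Tr$ vanishes on $\F_q$,
\[
W(\beta)=\sum_{u\in K}(-1)^{\Tr(\alpha u^3+\beta u)}.
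\]
Let $\Tr_q$ be the absolute trace of $\F_q$, and let $\chi(t)=(-1)^{\Tr_q(t)}$.
Choose $\theta\in K$ with $\theta+\bar\theta=1$, and put
$\lambda=1+\theta\bar\theta=1+\theta+\theta^2\in\F_q$. Since $e$ is even,
telescoping gives $\Tr_q(\lambda)=\theta+\theta^q=1$. For $u=s+t\theta$ with
$s,t\in\F_q$ we have
\[
u+\bar u=t,\qquad u^3+\bar u^3=ts^2+t^2s+\lambda t^3 .
\]
Using $\chi(\alpha t^2s)=\chi(\alpha^2t^4s^2)$, we find
\[
W(\beta)=\sum_{t\in\F_q}\chi(\lambda\alpha t^3+\beta t)
\sum_{s\in\F_q}\chi\bigl(\alpha t(1+\alpha t^3)s^2\bigr)
=q\Bigl(1-\sum_{\substack{t\in\F_q\\ \alpha t^3=1}}\chi(\beta t)\Bigr).
\]
If $\alpha$ is not a cube, the last sum is empty and $W(\beta)=q$. If $\alpha$
is a cube, the sum runs over the nonzero elements of an additive subgroup
$t_0\F_4$ of order $4$. It equals $3$ for the $q/4$ elements $\beta$
orthogonal to this subgroup, and $-1$ for the others. This proves (b) and the
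first statement of (a).

\subsection*{Values off $\F_q$}
In both cases the values just found satisfy $\sum_{\beta\in\F_q}W(\beta)=q^2$.
Also $\sum_{\beta\in K}W(\beta)=q^2(-1)^{f_\alpha(0)}=q^2$. Hence
\begin{equation}\label{zero}
\sum_{\beta\in K\setminus\F_q}W(\beta)=0 .
\end{equation}
If $\alpha$ is not a cube, each of these $q(q-1)$ terms is $\pm q$, so the two
signs occur equally often. This completes (a).

For (c), note that the roots of $L_1$ in the algebraic closure form an
$\F_4$-space $V$ of dimension at most $3$, as $\deg L_1=4^3$. By
\eqref{twist}, multiplication by $\rho$ embeds the kernel of $L_\gamma$ on $K$
into the $\gamma^m$-eigenspace of the $\F_4$-linear map $z\mapsto z^{4^e}$ on
$V$. The three values $\gamma^m$ are distinct, so $\sum_\gamma k_\gamma\le3$.
Then \eqref{formula} gives $3|W(\beta)|\le(8+1+1)q$, whence $|W(\beta)|<4q$.

If $\alpha$ is a cube, \eqref{parity} now yields $W(\beta)\in\{0,\pm2q\}$. By
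Parseval's identity exactly $q^2/4$ values are nonzero, and by (b) exactly $q$
of them occur on $\F_q$. By \eqref{zero}, the remaining $q(q-4)/4$ are split
equally between the two signs. This proves (c) and completes the proof of
Theorem~\ref{main}. \qed

\begin{remark}
Identity \eqref{sigma} gives
$\sigma^{-1}(v)=v^3/(v^2+v\bar v+\bar v^2)$ for $v\ne0$, and this recovers both
of Cheng's identifications. First, if $v\in z\F_q^*$ with $z^{q+1}=1$, then
\[
f_\alpha(v)=\Tr\Bigl(\frac{\alpha z^6}{(1+z^2+z^{-2})^3}\,v^3\Bigr).
\]
So, as observed in \cite[Section~5]{ChengA}, Theorem~\ref{main} also proves
Conjecture~1 of Xie, Li, Wang and Zeng \cite{Xie}. Second, \eqref{traces} gives
\[
f_\alpha(\omega x+\omega^2\bar x)
=\Tr\bigl(\alpha x^5\bar x^{-2}\bigr)
=\Tr\bigl(\alpha x^{4q^2-2q+1}\bigr)\qquad(x\neq0),
\]
which is the relation with the Kasami function found in
\cite[Section~3]{ChengB}, written as a linear change of variable.
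\end{remark}

\end{document}
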